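\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amsthm,amssymb}

\title{Right-Adjoints for TAM Datalog Programs: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Right-Adjoints for TAM Datalog Programs: A Short Proof}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\ccsdesc[500]{Theory of computation~Logic and databases}
\keywords{Datalog, Adjoints, Homomorphism Dualities, Type Elimination}

\theoremstyle{definition}
\newtheorem{contribution}{Contribution}
\theoremstyle{claimstyle}
\newtheorem{myclaim}{Claim}

\newcommand{\bfS}{\mathbf{S}}
\newcommand{\colondash}{\mathrel{{:}{-}}}
\newcommand{\adom}{\mathit{adom}}
\newcommand{\chase}{\mathrm{chase}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\calN}{\mathcal{N}}
\let\paragr\subparagraph

\begin{document}

\maketitle

\begin{abstract}
Ten Cate, Dalmau and Opr\v{s}al proved that every tree-shaped almost-monadic (TAM) Datalog program has a generalized right-adjoint. We give a short, self-contained proof of their theorem, including its statement about connected programs and both of its complexity bounds. We write down finite instances that keep track of the branches of the rule bodies, and delete, in a single pass, the elements at which a rule fails. The proof needs no normal form, no induction on derivations, and no reduction to connected programs.
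\end{abstract}

\section{Introduction}

A Datalog program $P$ turns a database instance $I$ into a new instance $P(I)$ by applying rules until nothing further can be derived.

\begin{example}\label{ex:odd}
The following program reads a digraph with edge relation $E$, and returns the pairs of vertices that are joined by a directed walk of odd length.
\begin{align*}
\mathit{Odd}(x,y) &\colondash E(x,y). \\
\mathit{Odd}(x,y) &\colondash E(x,u), E(u,v), \mathit{Odd}(v,y). \\
\mathit{Ans}(x,y) &\colondash \mathit{Odd}(x,y).
\end{align*}
\end{example}

A \emph{right-adjoint} translates homomorphism questions about the output into homomorphism questions about the input. Given a finite instance $J$, it supplies a finite instance $J'$ such that $P(I)\to J$ iff $I\to J'$. A \emph{generalized right-adjoint} may supply finitely many instances $J'$, and then $P(I)\to J$ iff $I$ maps to one of them. Ten Cate, Dalmau and Opr\v{s}al~\cite{CDO23,CDO24} showed that generalized right-adjoints exist for all programs in a fragment that they named \emph{TAM Datalog}, which contains Example~\ref{ex:odd}. From this they obtained homomorphism dualities and uniquely characterizing examples for database queries.

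The proof in~\cite{CDO23} has three stages. The program is first rewritten into an equivalent one with exactly one input atom per rule. For connected programs of this form, an instance is built whose elements record derived facts, and it is verified in both directions, one of them by induction on derivations. Finally, an arbitrary program is made connected with the help of a new input relation, and the adjoint is extracted from the cliques of that relation. The first stage can raise the arity, and the last ranges over subsets of an exponentially large instance, so both need further care when bounding the running time.

\begin{contribution}[Section~\ref{sec:adjoints}]
We prove the full theorem by one construction, applied to the program as given. The only induction runs up a single rule body, and exhaustive search gives both complexity bounds.
\end{contribution}

The idea is to construct finite \emph{models} of the rules, with their auxiliary and output relations, and to forget these relations only at the end. A homomorphism from $I$ into a model automatically preserves everything derived from $I$, so recursion needs no attention. Nor do we have to design an instance that satisfies the rules. We build one from the rule bodies and $J$, and delete the elements at which it goes wrong. What has to be proved is that nothing useful gets deleted.

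\begin{contribution}[Appendix~\ref{app:exists}]
With small changes, the argument allows existential quantifiers in rule heads. It then also gives the existence of right-adjoints for strongly linear programs, which has a separate proof in~\cite{CDO23}.
\end{contribution}

\paragr{Related Work}
The theorem and the notions in it are due to ten Cate, Dalmau and Opr\v{s}al, and we know of no proof other than theirs. Our comparisons and theorem numbers refer to the February 2023 version~\cite{CDO23}. From their construction we keep the shape of the elements: a value of $J$ or a dummy value $\bot$, paired with a finite set.

Labeling an element by the subtrees that map to it is a standard device in the theory of duals of trees and forests, and so is guessing which components of a forest occur; see~\cite{NT00,FNT08,EPTT17}. Our condition~\eqref{eq:star}, with its verification, is a colored variant of the construction of duals by Dalmau, Krokhin and Opr\v{s}al~\cite[Section~4]{DKO}. Extending work of Foniok and Tardif~\cite{FT15}, they also use such labels to obtain right-adjoints in the non-recursive case. Guessing additional relations and later forgetting them goes back to Feder and Vardi~\cite{FV98}, and Kun and Ne\v{s}et\v{r}il~\cite{KN08} combine it with forest dualities. Bienvenu et al.~\cite{BCLW14} build homomorphism targets from the types realized in models of an ontology. Mapping elements to their types and deleting defective types are known in modal logic as filtration~\cite{BRV01} and type elimination~\cite{Pratt79}. Our contribution is the observation that, for TAM programs, subtree labels and one round of deletion suffice. The proof does not rely on any result from these works.

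\section{Preliminaries}

\paragr{Instances, Homomorphisms, Incidence Graphs}
A \emph{schema} is a finite set of relation symbols with arities, where arity zero is allowed. An \emph{instance} is a finite or infinite set $I$ of facts $R(a_1,\ldots,a_k)$, and $\adom(I)$ is the set of elements that occur in them. A \emph{homomorphism} $h:I\to J$ is a map $\adom(I)\to\adom(J)$ that sends facts to facts. We regard a set of atoms as an instance whose elements are variables. Its \emph{incidence graph} has the variables and the atoms as nodes, and one edge for each occurrence of a variable in an atom. Two parallel edges count as a cycle.

\paragr{Datalog}
A \emph{program} $P$ consists of disjoint schemas $\bfS_{in}$, $\bfS_{aux}$, $\bfS_{out}$ of \emph{input}, \emph{auxiliary} and \emph{output} relations, and finitely many rules $H\colondash B$. The \emph{body} $B$ is a finite set of input and auxiliary atoms. The \emph{head} $H$ is an auxiliary or output atom all of whose variables occur in $B$. The program is \emph{connected} if the incidence graph of each body has exactly one component.

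Let $K$ be an instance over the union of the three schemas. A \emph{violation} of $H\colondash B$ in $K$ is a homomorphism $s:B\to K$ with $s(H)\notin K$. We call $K$ a \emph{model} if no rule has a violation in it. For an $\bfS_{in}$-instance $I$, the set of all facts over $\adom(I)$ is a model, and intersections of models are models. Hence there is a least model $\chase_P(I)$ containing $I$, and it has the same elements as $I$. Its output facts form the instance $P(I)$.

\begin{lemma}[Folklore]\label{lem:chase}
If $I$ is an $\bfS_{in}$-instance and $N$ is a model, then every homomorphism $g:I\to N$ is also a homomorphism $\chase_P(I)\to N$.
\end{lemma}

\begin{proof}
The facts over $\adom(I)$ that $g$ sends into $N$ form a model containing $I$.
\end{proof}

\section{TAM Datalog}

Suppose that each auxiliary relation has at most one position marked as its \emph{articulation position}. The \emph{pivot} of a rule is the variable in the articulation position of its head. If the head has no such position, for instance because it is an output atom, the rule has no pivot.

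\begin{definition}[TAM Datalog~\cite{CDO23}]\label{def:tam}
A program is a \emph{TAM Datalog program} if articulation positions can be chosen so that every rule has the following two properties.
\begin{description}
\item[Tree-shaped.] The incidence graph of the body is a forest.
\item[Almost monadic.] A variable in a non-articulation position of an auxiliary atom of the body has no other occurrence in the body, and is not the pivot.
\end{description}
\end{definition}

In Example~\ref{ex:odd}, we can mark the first position of $\mathit{Odd}$. The first two rules then have pivot $x$, and the third has none.

\section{Right-Adjoints}
\label{sec:adjoints}

The definition in~\cite{CDO23} requires the homomorphisms $P(I)\to J$ and $I\to J'$ to form a commuting square. We spell this out in both directions.

\begin{definition}[Generalized Right-Adjoints]\label{def:adjoint}
A \emph{generalized right-adjoint} for $P$ assigns to each finite $\bfS_{out}$-instance $J$ a finite set $\Omega_P(J)$ of pairs $(J',\iota)$, where $J'$ is a finite $\bfS_{in}$-instance and $\iota$ is a partial map from $\adom(J')$ to $\adom(J)$. For every finite or infinite $\bfS_{in}$-instance $I$, the following must hold.
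\begin{enumerate}[(a)]
\item For every $h:P(I)\to J$, there are $(J',\iota)\in\Omega_P(J)$ and $g:I\to J'$ with $\iota\circ g=h$.
\item For every $(J',\iota)\in\Omega_P(J)$ and $g:I\to J'$, the map $\iota\circ g$ restricts to a homomorphism $P(I)\to J$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~4.6]{CDO23}}]\label{thm:main}
Let $P$ be a TAM Datalog program. Then $P$ has a generalized right-adjoint $\Omega_P$, whose values are singletons if $P$ is connected. From $P$ and $J$, one can compute $\Omega_P(J)$ in 2ExpTime, and in ExpTime for programs of bounded arity.
\end{theorem}

\paragr{Adjoints from Colored Models}
Fix $P$, its articulation positions, and $J$. Let $\ell$ be the size of $P$, with arities written in unary, and let $r$ bound the arities, where $1\leq r\leq\ell$. The members of $D=\adom(J)\cup\{\bot\}$, where $\bot$ is new, are called \emph{colors}. In a \emph{colored instance}, each element $a$ has a color $c(a)$. An output fact $R(a_1,\ldots,a_k)$ is \emph{allowed} if $R(c(a_1),\ldots,c(a_k))\in J$. A \emph{$J$-model} is a colored model all of whose output facts are allowed.

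\begin{proposition}\label{prop:models}
There is a finite set $\calN$ of finite $J$-models such that every $J$-model, finite or infinite, has a color-preserving homomorphism to a member of $\calN$. It can be computed in time polynomial in the size of $J$ and in $2^{\ell^2|D|^r}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:models}]
For each $N\in\calN$, put into $\Omega_P(J)$ the pair $(J',\iota)$, where $J'$ consists of the input facts of $N$, and $\iota$ is the coloring of $J'$, left undefined where the color is $\bot$.

For (a), color $\chase_P(I)$ by $h$ on $\adom(P(I))$ and by $\bot$ elsewhere. This is a $J$-model, and its homomorphism to a member of $\calN$ is the required $g$. For (b), Lemma~\ref{lem:chase} shows that $g$ sends each fact of $P(I)$ to an output fact of $N$. That fact is allowed, so $\iota$ sends it into $J$.

If $P$ is connected, first replace the members of $\calN$ by their disjoint union. This is again a $J$-model, since the image of a connected body lies within one summand. The time bound is doubly exponential, and it is singly exponential when $r$ is bounded.
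\end{proof}

\paragr{The Construction}
We define $\calN$ in three steps.

\emph{Step 1: root the bodies.}
For each rule and each coloring of the variables that occur in its head, make a copy of the rule with fresh variables, colored accordingly. The other variables remain uncolored. Let $F$ be the union of the bodies of all copies. A \emph{match} of a subset of $F$ in a colored instance is a homomorphism that preserves the colors of the colored variables.

The incidence graph of $F$ is a forest, and each of its trees contains at most one pivot. Root each tree at its pivot if it has one, and at an arbitrary atom otherwise. We write $\ch(x)$ for the set of atoms that are children of a variable $x$. The \emph{branch} $F_\alpha$ consists of the atom $\alpha$ and all atoms below it.

\emph{Step 2: label by branches.}
For each $G\subseteq F$, we define a colored instance $M_G$ over the pairs $(d,X)$ with $d\in D$ and $X\subseteq F$. The color of $(d,X)$ is $d$. Informally, $X$ lists the branches that may be matched at this element, and $G$ lists the trees without a pivot that may be matched somewhere. The instance $M_G$ contains all allowed output facts. It contains an input or auxiliary fact $R((d_1,X_1),\ldots,(d_k,X_k))$ iff, for every atom $\alpha=R(x_1,\ldots,x_k)$ in $F$,
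\begin{equation}\label{eq:star}\tag{$*$}
\left.
\begin{array}{@{}l@{}}
\text{each colored $x_j$ has color $d_j$, and}\\
\text{$\ch(x_j)\subseteq X_j$ for each child $x_j$ of $\alpha$}
\end{array}
\right\}
\;\Longrightarrow\;
\begin{cases}
\alpha\in X_i & \text{if $\alpha$ has parent $x_i$,}\\
\alpha\in G & \text{if $\alpha$ is a root.}
\end{cases}
\end{equation}

\emph{Step 3: delete.}
Call an element of $M_G$ \emph{bad} if some violation in $M_G$ sends the pivot of its rule to that element. Let $N_G$ consist of the facts of $M_G$ that contain no bad element. Finally, let $\calN$ be the set of those $N_G$ that are models.

\begin{example}
Let $J=\emptyset$, and let $P$ have the auxiliary relation $T$, with its only position marked, and the rules
\[
T(x)\colondash A(x) \qquad\quad
T(v)\colondash E(u,v),T(u) \qquad\quad
\mathit{Ans}()\colondash Z(w),T(w).
\]
There is only one color, which we omit. Name the body atoms $\alpha_1,\ldots,\alpha_5$ from left to right, and take $x$, $v$ and $\alpha_4$ as roots. In $M_\emptyset$ we have
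\begin{align*}
A(X) &\text{ iff } \alpha_1\in X, &
E(X,Y) &\text{ iff } \alpha_3\notin X \text{ or } \alpha_2\in Y,\\
Z(X) &\text{ iff } \alpha_5\notin X, &
T(X) &\text{ iff } \alpha_3,\alpha_5\in X.
\end{align*}
The bad elements are the sets that contain $\alpha_1$ or $\alpha_2$ but do not satisfy $T$. What remains is a model, whose input part retracts onto $\{A(F),Z(\emptyset),E(\emptyset,\emptyset),E(\emptyset,F),E(F,F)\}$. As expected, $I$ maps to this instance iff no directed walk in $I$ leads from $A$ to $Z$.
\end{example}

\paragr{Correctness}
The members of $\calN$ are finite $J$-models by definition, so there is only one direction to verify.

\begin{proof}[Proof of Proposition~\ref{prop:models}]
Let $K$ be a $J$-model. For $a\in\adom(K)$, put $t(a)=(c(a),X_a)$, and choose $G$, as follows:
\begin{align*}
X_a &= \{\alpha\in F \mid \text{$\alpha$ has a parent, and some match of $F_\alpha$ in $K$ sends it to $a$}\},\\
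G &= \{\alpha\in F \mid \text{$\alpha$ is a root, and $F_\alpha$ has a match in $K$}\}.
\end{align*}
The map $t$ preserves colors. We show that $t:K\to N_G$ and that $N_G$ is a model.

\begin{myclaim}\label{cl:hom}
The map $t$ is a homomorphism from $K$ to $M_G$.
\end{myclaim}

\begin{claimproof}
Allowed output facts are sent to allowed output facts. Let $R(a_1,\ldots,a_k)$ be any other fact of $K$, and suppose that its image satisfies the premise of~\eqref{eq:star} for $\alpha=R(x_1,\ldots,x_k)$. The $x_j$ are distinct by acyclicity, so $x_j\mapsto a_j$ is a match of $\{\alpha\}$ in $K$. For each child $x_j$ of $\alpha$ and each $\beta\in\ch(x_j)$, the premise gives $\beta\in X_{a_j}$, that is, a match of $F_\beta$ with $x_j\mapsto a_j$. These branches and $\{\alpha\}$ partition $F_\alpha$, and share no variables other than the $x_j$. Their matches therefore combine into a match of $F_\alpha$ that sends every $x_j$ to $a_j$. This is what the conclusion of~\eqref{eq:star} requires.
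\end{claimproof}

The next claim is the only place where we use that $P$ is almost monadic.

\begin{myclaim}\label{cl:local}
For an auxiliary or output relation $R$, whether an $R$-fact belongs to $M_G$ depends only on the colors of its entries and on its entry in the articulation position, if there is one.
\end{myclaim}

\begin{claimproof}
For output relations, this holds by definition. Let $R$ be auxiliary and let $j$ be a non-articulation position. In every atom $\alpha=R(x_1,\ldots,x_k)$ of $F$, the variable $x_j$ has $\alpha$ as its only neighbor and is not a root. Thus $x_j$ is a child of $\alpha$ with $\ch(x_j)=\emptyset$, and \eqref{eq:star} does not depend on $X_j$.
\end{claimproof}

\begin{myclaim}\label{cl:lift}
Let $H\colondash B$ be a rule and let $s:B\to M_G$. If the rule has no pivot, or has a pivot $p$ with $s(p)=t(a)$ for some $a\in\adom(K)$, then $s(H)\in M_G$.
\end{myclaim}

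\begin{claimproof}
Identify the rule with the copy in which each head variable has the color of its $s$-image. Then $B$ is a union of trees of $F$, and $s$ is a match. Every $\alpha\in B$ belongs to the second component of $s(x)$ if it has a parent $x$, and to $G$ otherwise. This follows by induction from the leaves upwards: apply \eqref{eq:star} to the fact $s(\alpha)$ and the atom $\alpha$, and note that the inclusions in the premise are the induction hypothesis for the grandchildren of $\alpha$.

In particular, the root atoms of $B$ lie in $G$, and $\ch(p)\subseteq X_a$ if there is a pivot. So the branches of these topmost atoms have matches in $K$, with $p\mapsto a$ wherever $p$ occurs. They partition $B$ and share no variable other than $p$. Hence there is a match $s'$ of $B$ in $K$, with $s'(p)=a$ if there is a pivot.

Since $K$ is a model, $s'(H)\in K$, and so $t(s'(H))\in M_G$ by Claim~\ref{cl:hom}. The facts $t(s'(H))$ and $s(H)$ have the same color in each position, and both have $t(a)$ in the articulation position, if there is one. By Claim~\ref{cl:local}, $s(H)\in M_G$.
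\end{claimproof}

By Claim~\ref{cl:lift}, no element $t(a)$ is bad, so $t:K\to N_G$. Suppose that some rule has a violation in $N_G$. This violation uses no bad element, so it is also a violation in $M_G$. By Claim~\ref{cl:lift} the rule has a pivot, and the image of the pivot is then bad, a contradiction. Thus $N_G\in\calN$.

It remains to count. There are at most $(r+1)^\ell$ choices of articulation positions to try. We have $|F|\leq\ell|D|^r$, and there are $2^{|F|}$ sets $G$ and $q=|D|\,2^{|F|}$ pairs $(d,X)$. For each $G$, we test at most $\ell q^r$ facts for membership in $M_G$, and at most $\ell q^\ell$ assignments for being a violation in $M_G$ or in $N_G$. The total time is polynomial in the size of $J$ and in $q^\ell+2^{\ell^2|D|^r}$, and $q^\ell\leq 2^{2\ell^2|D|^r}$.
\end{proof}

\section{Conclusion}

We obtained the generalized right-adjoint of a TAM Datalog program as the input part of a finite family of models. Each of the two syntactic conditions has one task. Tree-shapedness lets us replace a match of a body in $M_G$ by a match in $K$ with the same head colors and a prescribed pivot. Almost-monadicity ensures that the head cannot tell the two matches apart. We have not tried to make the instances small, and we do not address the question from~\cite{CDO23} of tight complexity bounds for the resulting dualities.

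\begin{thebibliography}{99}

\bibitem{BCLW14}
M.~Bienvenu, B.~ten Cate, C.~Lutz, and F.~Wolter.
Ontology-based data access: A study through disjunctive Datalog, CSP, and MMSNP.
\emph{ACM Trans. Database Syst.}, 39(4), 2014. arXiv:1301.6479.

\bibitem{BRV01}
P.~Blackburn, M.~de Rijke, and Y.~Venema.
\emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{CDO23}
B.~ten Cate, V.~Dalmau, and J.~Opr\v{s}al.
Right-adjoints for Datalog programs, and homomorphism dualities over restricted classes.
arXiv:2302.06366, February 2023.

\bibitem{CDO24}
B.~ten Cate, V.~Dalmau, and J.~Opr\v{s}al.
Right-adjoints for Datalog programs.
In \emph{ICDT 2024}, volume 290 of \emph{LIPIcs}, pages 10:1--10:20, 2024.

\bibitem{DKO}
V.~Dalmau, A.~Krokhin, and J.~Opr\v{s}al.
Functors on relational structures which admit both left and right adjoints.
arXiv:2302.13657, 2023.

\bibitem{EPTT17}
P.~L. Erd\H{o}s, D.~P\'alv\"olgyi, C.~Tardif, and G.~Tardos.
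Regular families of forests, antichains and duality pairs of relational structures.
\emph{Combinatorica}, 37(4), 2017. arXiv:1207.4402.

\bibitem{FV98}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: A study through Datalog and group theory.
\emph{SIAM J. Comput.}, 28(1):57--104, 1998.

\bibitem{FNT08}
J.~Foniok, J.~Ne\v{s}et\v{r}il, and C.~Tardif.
Generalised dualities and maximal finite antichains in the homomorphism order of relational structures.
\emph{European J. Combin.}, 29(4):881--899, 2008.

\bibitem{FT15}
J.~Foniok and C.~Tardif.
Digraph functors which admit both left and right adjoints.
\emph{Discrete Math.}, 338(4), 2015. arXiv:1304.2204.

\bibitem{KN08}
G.~Kun and J.~Ne\v{s}et\v{r}il.
Forbidden lifts (NP and CSP for combinatorialists).
\emph{European J. Combin.}, 29(4), 2008. arXiv:0706.1704.

\bibitem{NT00}
J.~Ne\v{s}et\v{r}il and C.~Tardif.
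Duality theorems for finite structures (characterising gaps and good characterisations).
\emph{J. Combin. Theory Ser. B}, 80(1):80--97, 2000.

\bibitem{Pratt79}
V.~R. Pratt.
Models of program logics.
In \emph{FOCS 1979}, pages 115--122, 1979.

\end{thebibliography}

\appendix

\section{Existential Rules}
\label{app:exists}

This appendix is not needed for Theorem~\ref{thm:main}. An \emph{$\exists$Datalog} rule has the form $\exists\mathbf{z}\,H\colondash B$, where $H$ is a finite set of auxiliary and output atoms. Each variable of $H$ is either \emph{exported}, meaning that it occurs in $B$, or one of the new variables $\mathbf{z}$. A violation in $K$ is now a homomorphism $B\to K$ that does not extend to $B\cup H$. Following~\cite{CDO23}, $P(I)$ is the output part of a \emph{universal solution}: a model $U\supseteq I$ that maps to every model containing $I$ by a homomorphism fixing $\adom(I)$ pointwise. Definition~\ref{def:adjoint} is adapted by asking, in both directions, that $\iota\circ g$ agree with the homomorphism $P(I)\to J$ on $\adom(I)\cap\adom(P(I))$.

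\begin{proposition}
Let $P$ be an $\exists$Datalog program with a choice of articulation positions. Suppose that, in each rule, at most one exported variable occurs in articulation positions of the head, and call this variable the pivot. If every rule has the two properties in Definition~\ref{def:tam}, then $P$ has a generalized right-adjoint, whose values are singletons if $P$ is connected.
\end{proposition}

\begin{proof}
In Step~1, color the exported variables. In Step~3, repeat the deletion on the remaining instance until no rule with a pivot has a violation. Claims~\ref{cl:hom} and~\ref{cl:local} are unchanged. In the proof of Claim~\ref{cl:lift}, extend $s'$ to $B\cup H$ in the model $K$, and extend $s$ by $s(z)=t(s'(z))$ for each $z$ in $\mathbf{z}$. Claim~\ref{cl:local}, applied to each atom of $H$, gives $s(H)\subseteq M_G$. All the new witnesses lie in the image of $t$. By induction on the rounds, no element of that image is deleted, and no rule without a pivot is ever violated. Hence $N_G$ is a model and $t:K\to N_G$.

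The adjoint is obtained as before, with $U$ in place of $\chase_P(I)$. In place of Lemma~\ref{lem:chase}, we need that every homomorphism $g$ from $I$ to a model $N$ extends to $U$. Assume that $I$ and $N$ have no element in common. The facts over $\adom(I)\cup\adom(N)$ that $g\cup\mathit{id}$ sends into $N$ form a model containing $I$. Map $U$ into this model, fixing $\adom(I)$, and compose with $g\cup\mathit{id}$.
\end{proof}

A program is \emph{strongly linear} if each body is a single atom without repeated variables. Such a program is connected and satisfies the hypothesis with no position marked. This recovers the existence and singleton statements of~\cite[Theorem~4.11]{CDO23}. We do not reprove the sharper time bounds given there for strongly linear programs.

\end{document}
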